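\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\cl}{\operatorname{cl}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{claim}{Claim}[definition]
\newtheorem{question}[definition]{Question}
\numberwithin{equation}{section}

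\begin{document}
\title[Affine definable topologies in all dimensions]{Affine definable topological spaces of arbitrary dimension in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which topological spaces definable in an o-minimal expansion of an ordered field are affine, that is, definably homeomorphic to a set with the euclidean topology. A space of any dimension is affine if and only if all its definable subspaces of dimension at most two are. It is also affine if and only if it is regular, Hausdorff and definably second-countable, which proves the definable Urysohn metrization conjecture of And\'ujar Guerrero. We give a further characterization by forbidden subspaces, extending the one-dimensional theorem of And\'ujar Guerrero and Thomas, and show that no finite list of forbidden subspaces suffices. As applications, we prove in all dimensions the definable versions of the statements of Fremlin and Gruenhage on perfectly normal, compact, Hausdorff spaces. We also construct a metrizable semialgebraic topology that admits no definable metric, answering a question of And\'ujar Guerrero and Thomas.
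\end{abstract}

\maketitle

\section{Introduction}

Let $\RR=(R,<,+,\cdot,\ldots)$ be an o-minimal expansion of an ordered field. A \emph{definable topological space} is a definable set $X\subseteq R^n$ together with a topology that has a definable family of sets as a basis. The space is \emph{affine} if it is definably homeomorphic to a definable set with the euclidean topology. Affine spaces are those to which triangulation and the rest of o-minimal topology~\cite{dries} apply, so one would like to recognize them from the topology alone.

This has been achieved for three classes of spaces. Van den Dries proved that a regular Hausdorff space with a finite definable affine atlas is affine~\cite[Chapter 10]{dries}. Walsberg proved that a definable metric space is affine unless it has an infinite definable discrete subspace~\cite{walsberg}. For Hausdorff spaces of dimension one, characterizations were found independently by Peterzil and Rosel~\cite{PR} and by And\'ujar Guerrero and Thomas~\cite{AT}. The latter show that such a space is affine exactly when it contains no definable copy of an interval with the discrete or the Sorgenfrey topology~\cite[Theorem 9.1]{AT}. They also show that this criterion fails in dimension two, as do the criteria of~\cite{PR}. Later And\'ujar Guerrero introduced definable second-countability and conjectured that it characterizes affineness among regular Hausdorff spaces, in analogy with Urysohn's metrization theorem~\cite[Section 6]{AG}.

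Our main result settles the problem in every dimension. The \emph{bow-ties} in its statement are certain topologies on a half-open rectangle (Definition~\ref{dfn:bowtie}), modelled on~\cite[Example A.16]{AT}.

\begin{introtheorem}[Theorem~\ref{thm:affine}]\label{intro:affine}
For a definable topological space $X$, the following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is affine.
\item Every definable subspace of $X$ of dimension at most two is affine.
\item $X$ is regular, Hausdorff and definably second-countable.
\item $X$ is regular and Hausdorff, and contains no discrete interval, no Sorgenfrey interval and no bow-tie.
\end{enumerate}
\end{introtheorem}

The equivalence of (1) and (3) is the conjecture of~\cite{AG}. The theorem is sharp in three respects. The number two in (2) cannot be lowered, as the examples of~\cite{AT} already show. The class of bow-ties in (4) cannot be replaced by any finite list of spaces (Proposition~\ref{prop:nobasis}). The field cannot be replaced by an ordered group, by an example of Eleftheriou (Remark~\ref{rem:field}).

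For compact spaces we can say more. Fremlin asked whether, consistently with ZFC, every perfectly normal, compact, Hausdorff space has a continuous, at most $2$-to-$1$ map onto a metric space. Gruenhage asked whether, consistently, every non-metrizable such space contains an uncountable set of split points of the Split Interval, taken with both of their sides (see~\cite{GM} and~\cite[Subsection 9.1]{AT}). Both statements were proved in~\cite{AT} for one-dimensional spaces definable over the reals. We remove the restriction on dimension.

\begin{introtheorem}[Corollary~\ref{cor:compact}, Theorem~\ref{thm:fremlin}]\label{intro:compact}
Let $X$ be a definably compact Hausdorff definable topological space.
\begin{enumerate}[I.]
\item Either $X$ is affine, or it contains a split interval or an Alexandrov double. Moreover, $X$ is affine if and only if it satisfies the frontier dimension inequality.
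\item If $X$ contains no discrete interval, then it has a definable, continuous, at most $2$-to-$1$ map onto a closed and bounded subset of some $R^m$.
\end{enumerate}
\end{introtheorem}

Part I confirms the possibility, raised in~\cite{AT}, that Corollary 9.6 of that paper holds in all dimensions. Part II is an o-minimal counterpart of a dichotomy of Todor\v{c}evi\'c for compact sets of Baire class one functions~\cite{todor}. In dimension one, \cite{AT} obtains a $2$-to-$1$ map without compactness, but our proof needs it.

Finally, suppose that $R$ has a dense subset of cardinality less than $|R|$, as is the case for $R=\R$. By~\cite[Theorem 10.2]{AT}, a one-dimensional definable topology that is induced by an $R$-valued metric is then induced by a definable one. Question 10.6 of~\cite{AT} asks whether this holds in all dimensions. It does not, although it does hold in the absence of discrete intervals.

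\begin{introtheorem}[Theorems~\ref{thm:metric-pos} and~\ref{thm:metric-neg}]\label{intro:metric}
\leavevmode
\begin{enumerate}[I.]
\item If $R$ has a dense subset of cardinality less than $|R|$, then a definable topological space is affine if and only if it is $\RR$-metrizable and contains no discrete interval.
\item For every $\RR$, there is a three-dimensional semialgebraic topological space that is $\RR$-metrizable but not definably metrizable.
\end{enumerate}
\end{introtheorem}

The proofs in~\cite{walsberg} and~\cite{AT} present a definably compact space as a quotient of a euclidean one and apply the quotient theorem of~\cite{dries}. We keep this last step but do not compactify. Instead we construct a bounded definable map $\varphi\colon X\to R^N$, usually discontinuous, such that the limit of a definable curve in $X$ can be read off from the limit of its image. The closure of the graph of $\varphi$ is then an affine space that maps properly onto $X$.

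Sections~\ref{sec:def} and~\ref{sec:prelim} contain definitions and the results that we quote. Section~\ref{sec:charts} constructs $\varphi$ and studies convergence along generic lines. Theorems~\ref{intro:affine}, \ref{intro:compact} and~\ref{intro:metric} are proved in Sections~\ref{sec:affine}, \ref{sec:compact} and~\ref{sec:metric} respectively. Appendix~\ref{sec:examples} gives the examples showing sharpness.

\section{Definitions}\label{sec:def}

We fix $\RR$ as above, and ``definable'' allows parameters. We use the basic theory in~\cite{dries} freely, in particular monotonicity, cell decomposition, definable choice and the properties of dimension. Intervals are open and non-empty, a \emph{box} is a product of intervals, and $\|\cdot\|$ is the supremum norm. A definable property holds at \emph{almost all} points of a definable open set $B\subseteq R^k$ if the set of exceptions has dimension less than $k$, or equivalently contains no box. By cell decomposition,
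\begin{equation}\label{eq:box}
\parbox{0.85\textwidth}{a positive definable function on a box has a positive lower bound on some smaller box.}
\end{equation}

From now on $X$ is a definable topological space. Topological notions refer to the given topology for subsets of $X$, and to the euclidean topology $\tau_e$ for subsets of $R^k$. The dimension of $X$ is that of its underlying set, and $T_3$ means regular and Hausdorff. A \emph{curve} is a definable map on an interval $(0,\varepsilon)$. Limits of curves are taken as $t\to0^+$, and we shrink $\varepsilon$ without comment. Every bounded curve in $R^k$ converges.

The space $X$ is \emph{definably compact} if every curve in $X$ converges, and \emph{locally definably compact} if every point has a definably compact definable neighbourhood. It is \emph{$\RR$-metrizable} if its topology is induced by a metric with values in $R$, and \emph{definably metrizable} if that metric can be chosen definable. It satisfies the \emph{frontier dimension inequality} if $\dim(\cl Y\setminus Y)<\dim Y$ for every non-empty definable $Y\subseteq X$.

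\begin{definition}[\cite{AG}]
The space $X$ is \emph{definably second-countable} if it has a definable basis $\{A_b:b\in\Omega\}$ such that, whenever $x\in A_b$,
\[
\dim\{c\in\Omega: x\in A_c\subseteq A_b\}=\dim\Omega .
\]
\end{definition}

Let $I$ be an interval. The topologies $\tau_r$ and $\tau_l$ on $I$ are generated by the sets $[s,s')$ and $(s,s']$ respectively, and the map $s\mapsto-s$ exchanges them. A \emph{discrete interval} is $I$ with the discrete topology, and a \emph{Sorgenfrey interval} is $(I,\tau_r)$. A \emph{split interval} is $I\times\{0,1\}$ with the lexicographic order topology. An \emph{Alexandrov double} is $I\times\{0,1\}$ where the points $\pr{s,1}$ are isolated, and $\pr{s,0}$ has the basic neighbourhoods $(J\times\{0,1\})\setminus\{\pr{s,1}\}$, for subintervals $J\ni s$. We say that $X$ \emph{contains} one of these spaces if it has a subspace definably homeomorphic to it.

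\begin{definition}\label{dfn:bowtie}
A \emph{bow-tie map} is a definable map $\beta\colon I\times[0,\delta)\to X$, where $I$ is an interval and $\delta>0$, with the following properties.
\begin{enumerate}[(B1)]
\item The map $s\mapsto\beta(s,0)$ is an embedding of $(I,\tau_e)$.
\item For each $s\in I$, the curve $t\mapsto\beta(s,t)$ does not converge to $\beta(s,0)$.
\item Let $s\in I$ and let $O$ be a neighbourhood of $\beta(s,0)$. Then, for each $s'\neq s$ close enough to $s$, we have $\beta(s',t)\in O$ for all sufficiently small $t>0$.
\end{enumerate}
A \emph{bow-tie} is the image of an injective bow-tie map, and $\beta(I\times\{0\})$ is its \emph{axis}.
\end{definition}

These properties persist when $I$ or $\delta$ is made smaller, and when $X$ is replaced by a definable subspace containing the image of $\beta$.

\section{Preliminary results}\label{sec:prelim}

The first fact is the existence of cofinal curves in definable directed sets~\cite[Theorem 8 and Corollary 25]{ATW}, applied to the basic neighbourhoods of a point. Uniformity in the point follows from first-order compactness and definable choice, as noted in~\cite[Section 3]{ATW}.

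\begin{fact}\label{fact:nested}
There is a definable family $\{U(x,t):x\in X,\ t>0\}$ of open sets, increasing in $t$, such that $\{U(x,t):t>0\}$ is a basis of neighbourhoods of $x$ for each $x\in X$.
\end{fact}

We fix such a family. By definable choice, a point lies in the closure of a definable set exactly when it is the limit of a curve in that set. Likewise, a definable map between definable topological spaces is continuous exactly when it preserves limits of curves.

We use the following results on one-dimensional spaces.

\begin{fact}[\cite{AT}]\label{fact:one}
Let $X$ be Hausdorff.
\begin{enumerate}[(a)]
\item If $\ell\colon I\to X$ is a definable injection on an interval, then on some subinterval the topology pulled back along $\ell$ is $\tau_e$, $\tau_r$, $\tau_l$ or discrete.
\item If $\dim X\le1$, then $X$ is affine if and only if it contains no discrete interval and no Sorgenfrey interval.
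\item If $\dim X\le 1$ and $X$ is definably compact but not affine, then $X$ is not definably metrizable, fails the frontier dimension inequality, and contains a split interval or an Alexandrov double.
\end{enumerate}
\end{fact}

These are Proposition 5.1, Theorem 9.1, and Corollaries 9.6 and 9.7 of~\cite{AT}. The last of them produces a space $I\times\{0,\ldots,n\}$ with $n>0$, of which we keep only the levels $0$ and $n$.

Next is the theorem on proper quotients~\cite[Chapter 10, Theorem 2.15]{dries}, with properness expressed through curves as in~\cite[Chapter 6, Section 4]{dries}.

\begin{fact}\label{fact:quotient}
Let $E$ be a definable equivalence relation on a definable set $Z\subseteq R^N$. Suppose that a curve in $E$ converges in $E$ whenever its first coordinate converges in $Z$. Then there are a definable set $Q\subseteq R^m$ and a definable continuous surjection $q\colon Z\to Q$ with kernel $E$, such that a curve $u$ in $Z$ converges in $Z$ whenever $q\circ u$ converges in $Q$.
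\end{fact}

\begin{lemma}\label{lem:bowtie}
If there is a bow-tie map into $X$, then $X$ is not definably metrizable. In particular, it is not affine.
\end{lemma}
\begin{proof}
Suppose that $\beta$ is a bow-tie map and that the definable metric $d$ induces the topology. By (B2), the definable function
\[
m(s)=\lim_{t\to0^+}\min\{1,d(\beta(s,0),\beta(s,t))\}
\]
is positive. So $m\geq m_0>0$ on a subinterval $J$. Fix $s\in J$. By (B1) and (B3), there is $s'\in J$ such that $\beta(s',0)$ and, for all small $t$, also $\beta(s',t)$ lie within $m_0/3$ of $\beta(s,0)$. Then $m(s')\le 2m_0/3$, a contradiction.
\end{proof}

The following is known for definably compact spaces (see~\cite[Section 8]{AT}). We include the short argument.

\begin{lemma}\label{lem:regular}
If $X$ is Hausdorff and locally definably compact, then it is regular.
\end{lemma}
\begin{proof}
Otherwise some $x$ has a definable open neighbourhood $O$ for which we can choose a curve $z(t)\in\cl U(x,t)\setminus O$. A definably compact neighbourhood of $x$ is closed, as $X$ is Hausdorff, and so it contains $z(t)$ for small $t$. Hence $z$ converges to a point $x'\notin O$. This point lies in every $\cl U(x,t)$, so it cannot be separated from $x$.
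\end{proof}

\section{Charts}\label{sec:charts}

Throughout this section $X$ is $T_3$. We describe how the neighbourhoods of nearby points of a cell fit together.

\begin{definition}
A \emph{chart} is a definable injection $\iota\colon B\to X$, where $k\ge0$ and $B\subseteq R^k$ is open and non-empty. No continuity is assumed. For $y\in B$, $\delta>0$ and $x\in X$, set
\begin{gather*}
F(y,\delta)=\cl\bigcup\{U(\iota(a),\delta): a\in B,\ \|a-y\|<\delta\},\\
P(y)=\bigcap_{\delta>0}F(y,\delta),\qquad p(y,x)=\inf\big(\{1\}\cup\{\delta>0:x\in F(y,\delta)\}\big).
\end{gather*}
A curve $z$ in $X$ \emph{approaches} $y$ if, for every $\delta>0$, we have $z(t)\in F(y,\delta)$ for all small $t$. Equivalently, $p(y,z(t))\to0$.
\end{definition}

\begin{remark}\label{rem:basic}
We use the following without further mention.
\begin{enumerate}[(a)]
\item Since $F(y,\delta)\subseteq F(y',\delta+\|y-y'\|)$, the function $p$ is $1$-Lipschitz in $y$. Since the sets $F(y,\delta)$ are closed, $p$ is lower semicontinuous in $x$.
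\item A curve that converges to $\iota(y)$ approaches $y$. If a curve $a$ in $B$ converges to $y$, then $\iota\circ a$ approaches $y$. If a curve approaches $y$ and converges, then its limit lies in $P(y)$.
\item The filter generated by the sets $F(y,\delta)$, for $\delta>0$, is unaffected when $\iota$ is \emph{restricted} to a definable open neighbourhood of $y$. It is also unaffected when $\iota$ is \emph{reparametrized} by a definable homeomorphism between open subsets of $R^k$. Hence the same is true of $P(y)$ and of the notion of approaching.
\end{enumerate}
\end{remark}

\begin{definition}
Let $\iota\colon B\to X$ be a chart and $y\in B$.
\begin{enumerate}[(a)]
\item The chart is \emph{separated} if no curve approaches two distinct points of $B$.
\item It is \emph{proper at $y$} if a curve $a$ in $B$ converges to $y$ whenever $\iota\circ a$ approaches $y$. Equivalently, every neighbourhood of $y$ contains some $\iota^{-1}(F(y,\delta))$.
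\item It is \emph{uniform at $y$} if every curve that approaches $y$ converges to $\iota(y)$. Equivalently, every neighbourhood of $\iota(y)$ contains some $F(y,\delta)$.
\end{enumerate}
A chart is \emph{proper}, or \emph{uniform}, if it is so at every point.
\end{definition}

The equivalences hold by definable choice, and show that (b) and (c) are definable conditions on $y$. Uniform charts are separated because $X$ is Hausdorff. Charts with $k=0$ are uniform because $X$ is regular.

\subsection{Detecting limits by a bounded map}

The following proposition underlies both Theorem~\ref{intro:affine} and Theorem~\ref{intro:compact}.

\begin{proposition}\label{prop:phi}
Let $\KK$ be a class of separated charts that is closed under restriction and reparametrization. Suppose that
\begin{equation}\label{eq:cover}
\parbox{0.85\textwidth}{for every chart $\iota\colon B\to X$, almost all of $B$ is covered by finitely many definable open sets on which $\iota$ restricts to a member of $\KK$.}
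\end{equation}
Then there is a bounded definable map $\varphi\colon X\to R^N$ with the following property. For every $x\in X$ there are $\iota\in\KK$ and $y$, with $\iota(y)=x$, such that, if $z$ and $z'$ are curves in $X$ with $z\to x$ and $\lim\varphi\circ z=\lim\varphi\circ z'$, then $z'$ approaches $y$.
\end{proposition}

The proof requires two lemmas.

\begin{lemma}\label{lem:proper}
A separated chart $\iota\colon B\to X$ is proper at almost all points of $B$.
\end{lemma}
\begin{proof}
We may assume that $k\geq1$. Suppose that $\iota$ is proper at no point of $K\subseteq B$, the closure of a bounded box. For $a\in B\setminus K$, choose definably a point $r(a)\in K$ at which $p(\cdot,\iota(a))$ attains its minimum $h(a)$ on $K$. Then $h(a)>0$, as otherwise the constant curve at $\iota(a)$ would approach both $a$ and $r(a)$. Thus
\[
S=\{\pr{r(a),h(a)}:a\in B\setminus K\}
\]
is a subset of $K\times(0,1]$ of dimension at most $k$.

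Let $y\in K$, and let $a$ be a curve in $B$ that does not converge to $y$, although $\iota\circ a$ approaches $y$. If $a$ lay in $K$, it would converge to some $y'\in K$ with $y'\neq y$, and $\iota\circ a$ would approach $y'$ too. So we may assume that $a$ lies in $B\setminus K$. Then $h(a(t))\le p(y,\iota(a(t)))\to0$. The curve $r\circ a$ converges to some $y'\in K$, and
\[
p(y',\iota(a(t)))\le h(a(t))+\|y'-r(a(t))\|\to0 .
\]
Since the chart is separated, $y'=y$. So $\pr{y,0}$ is in the euclidean closure of $S$.

We have shown that the frontier of $S$ contains $K\times\{0\}$, which has dimension $k\geq\dim S$. This contradicts the frontier dimension inequality for euclidean spaces.
\end{proof}

\begin{lemma}\label{lem:test}
Let $\iota\colon R^k\to X$ be a separated and proper chart. There are definable maps $r\colon X\to R^k$ and $h\colon X\to[0,1]$ such that the following hold for every $y\in R^k$ and every curve $z$ in $X$.
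\begin{enumerate}[(a)]
\item If $z\to\iota(y)$, then $r\circ z\to y$ and $h\circ z\to0$.
\item If $r\circ z\to y$ and $h\circ z\to 0$, then $z$ approaches $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We will define $r$ and put $h(x)=p(r(x),x)$. Then (b) holds because $p$ is Lipschitz in its first argument. If $k=0$ there is nothing more to prove, so let $k\geq1$. We want $r(x)$ to minimize $p(\cdot,x)$, and must first restrict the search to a suitable bounded set.

Let $\sigma(y)=\inf\{p(y,\iota(a)):\|a-y\|\geq1\}$. Given $y_0$, properness yields $\delta\in(0,1)$ such that $p(y_0,\iota(a))\geq\delta$ whenever $\|a-y_0\|\ge1/2$. Hence $\sigma(y)\ge\delta/2$ whenever $\|y-y_0\|<\delta/2$. It follows that the definable function
\[
m(y)=\tfrac12\inf\{\sigma(y')+\|y-y'\|:y'\in R^k\}
\]
is continuous and satisfies $0<m<\sigma$.

For $x\in X$, let $A(x)=\{y\in R^k:p(y,x)<m(y)\}$. If $A(x)\neq\emptyset$, choose definably $a(x)\in A(x)$ with
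\[
\|a(x)\|<1+\inf\{\|y\|:y\in A(x)\},
\]
and otherwise put $a(x)=0$. Choose $r(x)$ definably so as to minimize $p(\cdot,x)$ on the closed ball of radius $2$ around $a(x)$.

To prove (a), let $z\to\iota(y)$. Then $p(y,z(t))\to0$, so $y\in A(z(t))$ for small $t$. Hence $a\circ z$ is bounded, and converges to some $a_0$. By Remark~\ref{rem:basic}(a),
\[
p(a_0,\iota(y))\le\lim_{t\to0^+}p(a(z(t)),z(t))\le m(a_0)<\sigma(a_0).
\]
By the definition of $\sigma$, this forces $\|y-a_0\|<1$. So $\|y-a(z(t))\|<2$ for small $t$, and therefore $h(z(t))\le p(y,z(t))\to0$. The curve $r\circ z$ is bounded, so it has a limit $y'$. By (b), $z$ approaches $y'$. Since $z$ also approaches $y$, we have $y'=y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
We first show, by induction on $k=\dim Y$, that every definable $Y\subseteq X$ is covered by the images of finitely many proper charts in $\KK$, each defined on all of some $R^j$. Up to a set of smaller dimension, $Y$ is a finite union of $k$-dimensional cells, and each of these is the image of a chart. By~\eqref{eq:cover}, Lemma~\ref{lem:proper} and cell decomposition, almost all of the domain of such a chart is covered by finitely many open cells on which the chart is proper and belongs to $\KK$. Every open cell is definably homeomorphic to $R^k$, so we may reparametrize. What remains of $Y$ has dimension less than $k$, and the induction hypothesis applies.

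Take such a cover of $X$ by charts $\iota_i\colon R^{k_i}\to X$. Let $r_i$ and $h_i$ be given by Lemma~\ref{lem:test}, and let $\theta_i\colon R^{k_i}\to(-1,1)^{k_i}$ be a definable homeomorphism. Let $\varphi$ be the tuple of all the maps $\theta_i\circ r_i$ and $h_i$. If $z\to\iota_i(y)$, then $r_i\circ z\to y$ and $h_i\circ z\to0$. If $\varphi\circ z'$ has the same limit as $\varphi\circ z$, then the same holds for $z'$, so $z'$ approaches $y$.
\end{proof}

\subsection{Convergence along generic lines}

Fix a chart $\iota\colon B\to X$ with $k\geq1$. For a definable open set $O\subseteq X$, let
\[
O^\sharp=\{y\in B:F(y,\delta)\subseteq\cl O\text{ for some }\delta>0\}.
\]

\begin{lemma}\label{lem:sharp}
The set $\iota^{-1}(O)\setminus O^\sharp$ has dimension less than $k$.
\end{lemma}
\begin{proof}
Otherwise it contains a box. By~\eqref{eq:box}, there are a smaller box $B'$ and $\delta_0>0$ such that $U(\iota(a),\delta_0)\subseteq O$ for all $a\in B'$. Then $B'\subseteq O^\sharp$, a contradiction.
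\end{proof}

Call a pair $\pr{y,v}\in B\times R^k$ \emph{convergent} if $\iota(y+sv)\to\iota(y)$ as $s\to0^+$. Call it \emph{strongly convergent} if, for every neighbourhood $O$ of $\iota(y)$ and all sufficiently small $s>0$, there is $\delta>0$ with $F(y+sv,\delta)\subseteq O$. Both conditions are definable.

\begin{lemma}\label{lem:lines}
Suppose that $X$ contains no discrete interval.
\begin{enumerate}[(a)]
\item The set of strongly convergent pairs contains a box.
\item If $X$ also contains no Sorgenfrey interval, then almost all pairs are strongly convergent.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove both statements for convergent pairs. Given a box $B'\times V\subseteq B\times R^k$, take $v\in V\setminus\{0\}$ and a segment $y_s=y_0+sv$, $s\in I$, in $B'$. Apply Fact~\ref{fact:one}(a) to $s\mapsto\iota(y_s)$. As the discrete topology is excluded, there is $s$ such that one of $\pr{y_s,v}$ and $\pr{y_s,-v}$ is convergent. So the set of convergent pairs and its reflection together meet every box, and hence each has dimension $2k$. Under the hypothesis of (b), the topologies $\tau_r$ and $\tau_l$ are excluded as well, and every box contains a convergent pair.

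It remains to show that the pairs that are convergent but not strongly convergent form a set of dimension less than $2k$. Let
\[
N(y,\varepsilon)=\iota^{-1}(U(\iota(y),\varepsilon))\setminus U(\iota(y),\varepsilon)^\sharp .
\]
Let $D(y)$ be the set of $v\in R^k$ such that, for every sufficiently small $\varepsilon>0$, we have $y+sv\in N(y,\varepsilon)$ for all sufficiently small $s>0$. If $D(y)$ contained a box, two applications of~\eqref{eq:box} would give $\varepsilon,s>0$ and a box $V$ with $y+sV\subseteq N(y,\varepsilon)$, against Lemma~\ref{lem:sharp}. Thus $\dim D(y)<k$ for every $y$, and $v\notin D(y)$ for almost all $\pr{y,v}$.

Let $\pr{y,v}$ be convergent with $v\notin D(y)$. By o-minimality, there are arbitrarily small $\varepsilon$ such that $y+sv\notin N(y,\varepsilon)$ for all small $s>0$. By convergence, $y+sv\in U(\iota(y),\varepsilon)^\sharp$ for all small $s>0$. The sets $\cl U(\iota(y),\varepsilon)$ form a basis of neighbourhoods of $\iota(y)$, so $\pr{y,v}$ is strongly convergent.
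\end{proof}

\section{Affine topologies}\label{sec:affine}

We now prove Theorem~\ref{intro:affine}, with one more equivalent condition that links the others.

\begin{theorem}\label{thm:affine}
The following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is affine.
\item Every definable subspace of $X$ of dimension at most two is affine.
\item $X$ is $T_3$ and definably second-countable.
\item $X$ is $T_3$ and contains no discrete interval, no Sorgenfrey interval and no bow-tie.
\item $X$ is $T_3$ and every chart is uniform at almost all points of its domain.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). It also implies (3), since the traces of bounded boxes, indexed by their endpoints, witness that a euclidean space is definably second-countable (see~\cite[Section 3]{AG}).

\smallskip
\textbf{Proof of $(2)\Rightarrow(4)$.}
The three kinds of subspace are excluded by Fact~\ref{fact:one}(b) and Lemma~\ref{lem:bowtie}. If distinct points $x,x'$ have no disjoint neighbourhoods, choose a curve $z(t)\in U(x,t)\cap U(x',t)$. Then $x$, $x'$ and the image of $z$ form a non-Hausdorff subspace of dimension at most one. So $X$ is Hausdorff.

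If $X$ is not regular, then some $x$ has a definable open neighbourhood $O$ for which we can choose definably
\[
z(t)\in\cl U(x,t)\setminus O,\qquad w(t,s)\in U(x,t)\cap U(z(t),s)\qquad(t,s>0).
\]
Let $Y$ consist of $x$ and the images of $z$ and $w$, so that $\dim Y\le2$. The closure in $Y$ of $U(x,t)\cap Y$ contains the point $z(t)\notin O$, for every $t$. So $Y$ is not regular, contrary to (2).

\smallskip
In the next two steps we suppose that (5) fails, with $X$ being $T_3$. After restriction we obtain a chart $\iota\colon B\to X$, with $k\geq 1$, that is uniform at no point. By definable choice, there is a definable family of open neighbourhoods $O_y$ of $\iota(y)$ such that
\begin{equation}\label{eq:bad}
F(y,\delta)\not\subseteq O_y\quad\text{for all }y\in B\text{ and }\delta>0 .
\end{equation}

\smallskip
\textbf{Proof of $(3)\Rightarrow(5)$.}
Let $\{A_b:b\in\Omega\}$ witness definable second-countability, and let
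\[
T=\{\pr{y,b}\in B\times\Omega:\iota(y)\in A_b\text{ and }\cl A_b\subseteq O_y\}.
\]
By regularity, the fibre of $T$ over each $y\in B$ is non-empty. By the choice of the basis, it then has dimension $\dim\Omega$. So $\dim T=k+\dim\Omega$, and the fibre of $T$ over some $b\in\Omega$ has dimension $k$. This fibre lies in $\iota^{-1}(A_b)$, so by Lemma~\ref{lem:sharp} it contains a point $y\in A_b^\sharp$. Then $F(y,\delta)\subseteq\cl A_b\subseteq O_y$ for some $\delta$, contradicting~\eqref{eq:bad}.

\smallskip
\textbf{Proof of $(4)\Rightarrow(5)$.}
We construct a bow-tie. By~\eqref{eq:bad}, choose definably $c(y,t)\in F(y,t)\setminus O_y$. By Lemma~\ref{lem:lines}(b), there is a box $B'\times V$ such that $\pr{y,v}$ and $\pr{y,-v}$ are strongly convergent for all $\pr{y,v}\in B'\times V$. Take $v\in V\setminus\{0\}$ and a segment $y_s=y_0+sv$, $s\in I$, in $B'$. By Fact~\ref{fact:one}(a) and (4), we may shrink $I$ so that $s\mapsto\iota(y_s)$ is an embedding of $(I,\tau_e)$. Put
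\[
\beta(s,0)=\iota(y_s),\qquad\beta(s,t)=c(y_s,t)\quad(0<t<1).
\]
Then (B1) and (B2) hold. Since $\beta(s',t)\in F(y_{s'},\delta)$ for $t\le\delta$, strong convergence gives (B3).

It remains to make $\beta$ injective. Let $S$ be the set of points of $I\times(0,1)$ whose fibre under $\beta$ is infinite or meets $I\times\{0\}$. Then $\dim\beta(S)\le1$. By uniform finiteness and definable choice, the rest of $I\times(0,1)$ splits into finitely many definable sets on which $\beta$ is injective. By cell decomposition, either $S$ or one of these sets contains a rectangle $J\times(0,\delta)$.

In the first case $\beta(J\times[0,\delta))$ has dimension at most one. It is then affine by Fact~\ref{fact:one}(b), contradicting Lemma~\ref{lem:bowtie}. In the second case $\beta$ is injective on $J\times[0,\delta)$, so $X$ contains a bow-tie, contradicting (4).

\smallskip
\textbf{Proof of $(5)\Rightarrow(1)$.}
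By (5), Proposition~\ref{prop:phi} applies to the class of uniform charts. It gives a bounded definable map $\varphi\colon X\to R^N$ such that, for all curves $z,z'$ in $X$ and all $x\in X$,
\begin{equation}\label{eq:detect}
\text{if }z\to x\text{ and }\lim\varphi\circ z=\lim\varphi\circ z',\text{ then }z'\to x .
\end{equation}
Let $\Gamma$ be the closure of the graph of $\varphi$ in the product space $X\times R^N$. Thus $\pr{x,u}\in\Gamma$ exactly when there is a curve $z\to x$ with $\varphi\circ z\to u$. Let $Z\subseteq R^N$ be the projection of $\Gamma$, a bounded definable set. By~\eqref{eq:detect} and Hausdorffness, for each $u\in Z$ there is a unique point $f(u)$ with $\pr{f(u),u}\in\Gamma$. The definable map $f\colon Z\to X$ is surjective, since $f(\varphi(x))=x$.

We show that $f$ is continuous. Let $u\in Z$ and let $O$ be a closed definable neighbourhood of $f(u)$. There is an open ball $W\subseteq R^N$ around $u$ with $\varphi^{-1}(W)\subseteq O$. Otherwise there would be a curve $z'$ outside $O$ with $\varphi\circ z'\to u$, against~\eqref{eq:detect}. For $u'\in Z\cap W$, the point $f(u')$ is the limit of a curve in $\varphi^{-1}(W)$, so it lies in $O$. As $X$ is regular, this proves continuity.

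Next, let $u$ be a curve in $Z$ with $f\circ u\to x$. Being bounded, $u$ has a limit $u_0\in R^N$, and $\pr{x,u_0}\in\Gamma$ because $\Gamma$ is closed. So $u$ converges in $Z$, to a point of $f^{-1}(x)$.

These two properties of $f$ show that its kernel satisfies the hypothesis of Fact~\ref{fact:quotient}. Let $q\colon Z\to Q$ be the resulting map, and let $g\colon Q\to X$ be the definable bijection with $g\circ q=f$. Every curve in $Q$ has the form $q\circ u$, for a curve $u$ in $Z$. If one of $q\circ u$ and $f\circ u$ converges, then $u$ converges to some $u_0\in Z$. The two curves then converge to $q(u_0)$ and $f(u_0)=g(q(u_0))$ respectively. Hence $g$ and $g^{-1}$ preserve limits of curves, and $g$ is a homeomorphism.
\end{proof}

\begin{remark}
Theorem~\ref{thm:affine} contains the theorems of Walsberg and van den Dries recalled in the introduction. A definable metric space contains no bow-tie by Lemma~\ref{lem:bowtie}, and no Sorgenfrey interval by~\cite[Proposition 3.4]{AT}. A space with a finite definable affine atlas is definably second-countable~\cite[Section 3]{AG}. Since definable second-countability is definable in families~\cite[Section 4]{AG}, we also see that the affine members of a definable family of spaces form a definable subfamily.
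\end{remark}

\section{Definably compact spaces}\label{sec:compact}

Local compactness rules out bow-ties, so that the one-dimensional criterion of~\cite{AT} holds unchanged in all dimensions.

\begin{theorem}\label{thm:loccompact}
Let $X$ be Hausdorff and locally definably compact. Then $X$ is affine if and only if it contains no discrete interval and no Sorgenfrey interval.
\end{theorem}
\begin{proof}
Suppose that $X$ contains neither. By Lemma~\ref{lem:regular} and Theorem~\ref{thm:affine}, it suffices to show that there is no bow-tie map $\beta$ into $X$. Given one, apply (B3) to a definably compact neighbourhood of a point $\beta(s_0,0)$. This shows that $g(s)=\lim_{t\to0^+}\beta(s,t)$ exists for all $s$ in some interval $J$. By (B3) for closed neighbourhoods, $g(s')\to\beta(s,0)$ as $s'\to s$, for each $s\in J$.

The subspace $g(J)$ has dimension at most one, so it is affine by Fact~\ref{fact:one}(b). By monotonicity, $g\colon J\to X$ is therefore continuous at some $s$. Then $g(s)=\beta(s,0)$, contradicting (B2).
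\end{proof}

\begin{corollary}\label{cor:compact}
Let $X$ be Hausdorff and definably compact. The following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is affine.
\item $X$ is definably metrizable.
\item $X$ satisfies the frontier dimension inequality.
\item $X$ contains no split interval and no Alexandrov double.
\end{enumerate}
\end{corollary}
\begin{proof}
Condition (1) implies the others, since a split interval contains a Sorgenfrey interval and an Alexandrov double contains a discrete interval.

Suppose that $X$ is not affine. By Theorem~\ref{thm:loccompact}, there is a definable embedding $\ell\colon I\to X$ of a discrete or Sorgenfrey interval. Every point of $Y=\cl\ell(I)$ is the limit of a curve in $\ell(I)$. So it is either a value of $\ell$, or a one-sided limit of $\ell$ at a point or endpoint of $I$. As limits are unique, $\dim Y=1$. Now $Y$ is definably compact and not affine. By Fact~\ref{fact:one}(c), conditions (2), (3) and (4) fail for $Y$, and hence for $X$.
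\end{proof}

In dimension one, the copy in (4) is found in~\cite{AT} inside an open subspace of the form $I\times\{0,\ldots,n\}$. This refinement cannot hold in general, since the product of a compact non-affine space with $[0,1]$ may have no open subsets of dimension one.

\subsection{Fremlin's conjecture}

\begin{theorem}\label{thm:fremlin}
Let $X$ be Hausdorff and definably compact, and suppose that it contains no discrete interval. Then there is a definable continuous map from $X$ onto a closed and bounded subset of some $R^m$ whose fibres have at most two points.
\end{theorem}

Charts need not be generically uniform here. The next lemma shows that the failure is limited to one extra point over each parameter.

\begin{lemma}\label{lem:double}
Let $X$ be as in Theorem~\ref{thm:fremlin}. The class $\KK$ of separated charts such that $|P(y)|\le2$ for all $y$ satisfies~\eqref{eq:cover}.
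\end{lemma}
\begin{proof}
The space $X$ is $T_3$ by Lemma~\ref{lem:regular}. Let $\iota\colon B\to X$ be a chart. We may assume that $k\geq1$. Since every curve converges, a chart is separated as soon as its sets $P(y)$ are pairwise disjoint. We may discard subsets of $B$ of dimension less than $k$, and may split $B$ into finitely many definable sets and pass to their interiors. Neither operation changes the sets $P(y)$.

If $g$ is a definable map with $g(a)\in P(a)$ for all $a$, then the definition of strong convergence gives
\begin{equation}\label{eq:section}
g(y+sv)\to\iota(y)\text{ as }s\to0^+,\quad\text{for every strongly convergent }\pr{y,v}.
\end{equation}

\begin{claim}
For almost all $y$, we have $|P(y)|\le2$.
\end{claim}
Otherwise, after restricting to a box, there are definable maps $g_1,g_2$ such that $\iota(y)$, $g_1(y)$ and $g_2(y)$ are always distinct points of $P(y)$. By Lemma~\ref{lem:lines}(a), there is a segment $y_s=y_0+sv$, $s\in I$, with $v\neq0$, such that every $\pr{y_s,v}$ is strongly convergent. Write $\ell(s)=\iota(y_s)$ and $\ell_i(s)=g_i(y_s)$. By~\eqref{eq:section},
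\begin{equation}\label{eq:right}
\ell_i(s')\to\ell(s)\neq\ell_i(s)\quad\text{as }s'\to s^+ .
\end{equation}
So $\ell_i$ is not constant on any subinterval. After shrinking $I$, both $\ell_i$ are injective, and each pulls the topology back to one of the four in Fact~\ref{fact:one}(a). By~\eqref{eq:right} this is not $\tau_e$ or $\tau_r$, and by hypothesis it is not discrete. So it is $\tau_l$.

Fix $s\in I$. Any closed neighbourhood of $\ell_i(s)$ contains $\ell_i((s-\eta,s))$ for some $\eta>0$. By~\eqref{eq:right} it then contains $\ell((s-\eta,s))$. Therefore $\ell(s')\to\ell_i(s)$ as $s'\to s^-$, for both $i=1$ and $i=2$. This contradicts Hausdorffness and proves the claim.

\smallskip
We may now assume that $|P(y)|$ is constantly $1$ or constantly $2$. In the first case the sets $P(y)=\{\iota(y)\}$ are pairwise disjoint and we are done. So assume that $P(y)=\{\iota(y),g(y)\}$, where $g$ is definable and $g(y)\neq\iota(y)$.

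\begin{claim}
For almost all $y$, the fibre of $g$ through $y$ is finite.
\end{claim}
Otherwise there is an open cell $C\subseteq B$ on which $g$ is continuous for the euclidean topologies and $\dim g(C)<k$. By definable triviality~\cite[Chapter 9]{dries}, there is a definable injection $\theta$ from a box in $R^k$ into $C$ such that $g\circ\theta$ does not depend on the last coordinate. On a smaller box, $\theta$ is a homeomorphism onto an open set. Reparametrizing by $\theta$, we may suppose that $g$ itself does not depend on the last coordinate.

Let $B'\times V$ be a box of strongly convergent pairs. Take $v\in V$ and distinct $y,y'\in B'$ that differ only in the last coordinate. By~\eqref{eq:section}, the curve $g(y+sv)=g(y'+sv)$ converges to both $\iota(y)$ and $\iota(y')$. This contradiction proves the claim.

\smallskip
Splitting $B$ again, we may assume that $g$ is injective. Let $B_1=g^{-1}(\iota(B))$, and let $j=\iota^{-1}\circ g\colon B_1\to B$. The map $j$ has no fixed points.

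\begin{claim}
The set of $y\in B_1$ with $g(j(y))\neq\iota(y)$ has dimension less than $k$.
\end{claim}
Otherwise this set contains a box on which $j$ is continuous. Lemma~\ref{lem:lines}(a), applied to the restricted chart, gives a strongly convergent pair $\pr{y,v}$ with $y$ in that box. The curve $g(y+sv)=\iota(j(y+sv))$ converges to $\iota(y)$ by~\eqref{eq:section}, and it approaches $j(y)$ by continuity of $j$. So $\iota(y)\in P(j(y))$. As $j(y)\neq y$, we get $\iota(y)=g(j(y))$. This contradiction proves the claim.

\smallskip
Discard the exceptional set of the last claim. Split what remains of $B$ into three sets: the points outside $B_1$, the points $y\in B_1$ that precede $j(y)$ lexicographically, and the points $y\in B_1$ that follow $j(y)$. Suppose that $y\neq y'$ are among the remaining points and $P(y)\cap P(y')\neq\emptyset$. Since $\iota$ and $g$ are injective, we may assume that $g(y)=\iota(y')$. Then $j(y)=y'$ and $j(y')=y$, so $y$ and $y'$ lie in different sets. Hence $\iota$ is separated on the interior of each of the three sets.
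\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fremlin}]
Let $\varphi\colon X\to R^N$ be given by Proposition~\ref{prop:phi} for the class $\KK$ of Lemma~\ref{lem:double}. Let $\Gamma$ be the closure of its graph in $X\times R^N$, and let $Z\subseteq R^N$ be the projection of $\Gamma$. The space $\Gamma$ is definably compact. Curves in $Z$ lift to $\Gamma$, so $Z$ is closed and bounded.

Write $x\sim x'$ if there is $u$ with $\pr{x,u},\pr{x',u}\in\Gamma$. This relation is reflexive and symmetric. Given $x$, take $\iota$ and $y$ as in Proposition~\ref{prop:phi}. If $x\sim x'$, there are curves $z\to x$ and $z'\to x'$ with $\lim\varphi\circ z=\lim\varphi\circ z'$. Then $z'$ approaches $y$, and so $x'\in P(y)$. Thus each point is related to at most one other point. It follows that $\sim$ is an equivalence relation whose classes have at most two elements.

Let $E$ be the set of $\pr{u,u'}\in Z^2$ for which there are $x\sim x'$ with $\pr{x,u},\pr{x',u'}\in\Gamma$. Since $\sim$ is transitive, $E$ is an equivalence relation. It is the projection of a closed definable subset of the definably compact space $X^2\times Z^3$, so it is closed. Let $q\colon Z\to Q$ be given by Fact~\ref{fact:quotient}. Then $Q$ is closed and bounded. Put $f=q\circ\varphi$.

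Whenever $\pr{x,u}\in\Gamma$, we have $\pr{u,\varphi(x)}\in E$, that is, $q(u)=f(x)$. So $f$ is surjective. If $z\to x$ and $u=\lim\varphi\circ z$, then $\pr{x,u}\in\Gamma$ and $f\circ z\to q(u)=f(x)$. So $f$ is continuous. Finally, $f(x)=f(x')$ implies $x\sim x'$, by transitivity of $\sim$.
\end{proof}

Over the reals we obtain the statements of Fremlin and Gruenhage for definable spaces of every dimension, with no set-theoretic hypothesis.

\begin{corollary}
Suppose that $R=\R$ and that $X$ is perfectly normal, compact and Hausdorff. Then $X$ has a definable, continuous, at most $2$-to-$1$ map onto a compact subset of some $\R^m$. Moreover, $X$ is affine or contains a split interval.
\end{corollary}
\begin{proof}
A compact space is definably compact. A perfectly normal compact space is hereditarily Lindel\"of, so it has no uncountable discrete subspace. Hence $X$ contains no discrete interval and no Alexandrov double. Apply Theorem~\ref{thm:fremlin} and Corollary~\ref{cor:compact}.
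\end{proof}

\section{Definable metrizability}\label{sec:metric}

Let $\kappa$ be the least cardinality of a dense subset of $R$. Recall that the weight of a space is the least cardinality of a basis.

\begin{theorem}\label{thm:metric-pos}
Suppose that $\kappa<|R|$. The following are equivalent.
\begin{enumerate}[(1)]
\item $X$ is affine.
\item $X$ is $T_3$ and has weight less than $|R|$.
\item $X$ is $\RR$-metrizable and contains no discrete interval.
\end{enumerate}
In particular, if $R=\R$, then $X$ is affine if and only if it is separable and metrizable.
\end{theorem}
\begin{proof}
Affine spaces have weight at most $\kappa$, so (1) implies (2) and (3). For the converses, let $Y\subseteq X$ be a discrete interval, a Sorgenfrey interval or the axis of a bow-tie. Let $\BB$ be a family of open subsets of $X$ that includes a basis of neighbourhoods of each point of $Y$. We claim that $|\BB|\geq|R|$.

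In the first two cases $Y$ has weight $|R|$ \cite[Lemma 5.3]{AT}. In the third, let $\beta\colon I\times[0,\delta)\to X$ be the bow-tie map. By (B2) and o-minimality, each $\beta(s,0)$ has a neighbourhood $O_s\in\BB$ that omits $\beta(s,t)$ for all small $t>0$. By (B3), each set $\{s\in I:O_s=O\}$ is discrete in the euclidean topology, so it has at most $\kappa$ elements. Thus $|R|=|I|\le\kappa\cdot|\BB|$, and the claim follows.

By the claim and Theorem~\ref{thm:affine}, (2) implies (1). Now assume (3), so that $X$ is $T_3$. A Sorgenfrey interval or an axis $Y$ has a dense subset of cardinality $\kappa$. The balls with centres in that subset, and radii in a dense subset of $R^{>0}$ of cardinality $\kappa$, form a family $\BB$ as above with $|\BB|\le\kappa$. So there is no such $Y$, and Theorem~\ref{thm:affine} gives (1).
\end{proof}

The hypothesis on discrete intervals cannot be dropped, even if we ask only for definable metrizability. The next space is a variant of Heath's V-space~\cite{heath}, in which the complete graph is replaced by a sparse one.

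\begin{theorem}\label{thm:metric-neg}
There is a semialgebraic topology on $R^2\times[0,1)$ that is $\RR$-metrizable but not definably metrizable.
\end{theorem}
\begin{proof}
Let $\gamma(s)=\pr{s,s^2}$. We identify $\pr{y,0}$ with $y\in R^2$ and call it a \emph{vertex}. For $0<s<1$, we regard $\pr{y,s}$ as an \emph{edge} of length $s$ joining $y$ and $y+\gamma(s)$. Two vertices are joined by at most one edge. Declare all edges to be isolated points. For $0<t\le1$, let the basic neighbourhood $V(y,t)$ of a vertex $y$ consist of $y$ and all edges at $y$ of length less than $t$. This defines a semialgebraic topology.

\smallskip
\textbf{The space is not definably metrizable.}
Suppose that $d$ is a definable metric for it. The vertices form a discrete subspace, so $\varepsilon(y)=\inf\{d(y,y'):y'\in R^2\setminus\{y\}\}$ is positive. The open balls of radius $\varepsilon(y)/2$ around the vertices $y$ are pairwise disjoint. Choose definably $\delta(y)>0$ such that $V(y,\delta(y))$ lies in the ball around $y$. By~\eqref{eq:box}, $\delta\geq\delta_0>0$ on some box. This box contains two vertices $y$ and $y+\gamma(s)$ with $0<s<\delta_0$. The edge joining them lies in both balls, a contradiction.

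\smallskip
\textbf{The space is $\RR$-metrizable.}
Two distinct vertices $y,y'$ have only finitely many common neighbours. Indeed, a common neighbour gives a solution of $\pm(y'-y)=\gamma(s)-\gamma(s')$ or of $\pm(y'-y)=\gamma(s)+\gamma(s')$. The first equation determines $s-s'\neq0$ and $s+s'$, and the second determines $\{s,s'\}$.

Any graph with this property has a well-ordering of its vertices in which every vertex has finitely many earlier neighbours. This is a special case of a theorem of Erd\H{o}s and Hajnal~\cite{EH}, and we recall the proof, by induction on the number $\lambda$ of vertices. If $\lambda$ is countable, use an ordering of type at most $\omega$. Otherwise enumerate the vertices in type $\lambda$, and let $S_\alpha$ be the closure of the first $\alpha$ of them under taking common neighbours of pairs of distinct vertices. These sets form a continuous increasing chain, and $|S_\alpha|<\lambda$. A vertex outside $S_\alpha$ has at most one neighbour in $S_\alpha$. Order each $S_{\alpha+1}\setminus S_\alpha$ by the induction hypothesis, and concatenate.

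Fix such a well-ordering. Let $t(y)>0$ be the minimum of $1$ and the lengths of the edges joining $y$ to earlier vertices. No edge belongs to the set $V(y,t(y))$ of its later end $y$, so these open sets are pairwise disjoint. The space is therefore the topological sum of the sets $V(y,t(y))$ and the remaining edges. Give distinct points $\pr{a,s}$ and $\pr{a',s'}$ the distance $\max\{s,s'\}$ if they lie in the same summand, and $1$ otherwise. This is an $R$-valued ultrametric. Each edge is isolated for it, and the ball of radius $t\le t(y)$ around a vertex $y$ is $V(y,t)$. So it induces the topology.
\end{proof}

Together with~\cite[Theorem 10.2]{AT}, this leaves one dimension undecided, and we do not know the answer there.

\begin{question}
Suppose that $\kappa<|R|$. Is every two-dimensional $\RR$-metrizable definable topological space definably metrizable?
\end{question}

\appendix
\section{Examples}\label{sec:examples}

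The following spaces are obtained from~\cite[Example A.16]{AT} by adding sectors to the neighbourhoods.

\begin{example}[Bow-ties with $m+2$ sectors]\label{ex:bowties}
Let $m\geq0$ be an integer and let $X_m=R\times[0,\infty)$. Points above the axis $R\times\{0\}$ have their euclidean neighbourhoods. For $0<\varepsilon<1/(m+2)$, the basic neighbourhood $V(x,\varepsilon)$ of $\pr{x,0}$ consists of that point and all $\pr{x+u,t}$ such that $|u|<\varepsilon$, $0\le t<\varepsilon$, and
\[
t<\varepsilon|u|\quad\text{or}\quad|u-jt|<\varepsilon t\ \text{ for some }j\in\{1,\ldots,m\}.
\]
The set $V(x,\varepsilon)\setminus\{\pr{x,0}\}$ is euclidean open in the half-plane. So we obtain a definable topology finer than the euclidean one. It is $T_3$, because the euclidean closure of $V(x,\varepsilon/2)$ lies in $V(x,\varepsilon)$.

Both the axis and its complement carry the euclidean topology. Hence $X_m$ contains no discrete or Sorgenfrey interval, and its one-dimensional definable subspaces are affine by Fact~\ref{fact:one}(b). On the other hand, every \emph{rectangle} $J\times[0,\delta)$, with $J$ an interval, is an open bow-tie, with the inclusion as bow-tie map. So rectangles are not affine.
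\end{example}

\begin{proposition}\label{prop:nobasis}
If a non-affine definable topological space embeds definably in both $X_m$ and $X_n$, then $m=n$. Consequently, no finite list of non-affine spaces has the property that every non-affine $T_3$ definable topological space contains a definable copy of one of them.
\end{proposition}
\begin{proof}
We first show that a non-affine definable subspace $Y\subseteq X_m$ contains a rectangle. Let $A$ be the set of points of $Y$ on the axis that are euclidean limits of points of $Y$ above the axis. If $A$ is infinite, then $Y$ contains a rectangle by cell decomposition. Suppose that $A$ is finite. At every point of $Y\setminus A$, the topology of $Y$ has the same neighbourhoods as the euclidean one. By Theorem~\ref{thm:affine}, $Y$ contains a bow-tie, and we may shrink it so that its axis avoids $A$. It is then also a bow-tie for the euclidean topology on $Y$, contradicting Lemma~\ref{lem:bowtie}.

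Now let $f\colon Y\to X_n$ be a definable embedding, and let $T\subseteq Y$ be a rectangle. The non-affine space $f(T)$ contains a rectangle $T'$ of $X_n$. Then $f^{-1}(T')$ is open in $T$, and hence in $X_m$. So $T'$ is definably homeomorphic to an open subset of $X_m$.

For a point $x$, let $b(x)$ be the least integer $k$ such that $x$ has arbitrarily small definable neighbourhoods $O$ for which $O\setminus\{x\}$ is a union of $k$ definably connected sets. This is a local invariant under definable homeomorphisms. Above the axis it equals $1$. On the axis of $X_m$ it equals $m+2$. Indeed, $V(x,\varepsilon)\setminus\{\pr{x,0}\}$ is the disjoint union of $m+2$ open, definably connected sectors, and each of them meets every neighbourhood of $\pr{x,0}$. Evaluating $b$ at a point on the axis of $T'$ gives $n+2\in\{1,m+2\}$, so $n=m$.

The last assertion follows by applying the pigeonhole principle to the spaces $X_m$.
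\end{proof}

\begin{remark}\label{rem:field}
Eleftheriou~\cite{elef} constructed a group, definable in an ordered vector space, whose manifold topology is not affine. This topology is $T_3$, being a Hausdorff group topology. It is definably second-countable, since it has a finite definable atlas~\cite[Section 3]{AG}. So Theorem~\ref{thm:affine} does not extend to o-minimal expansions of ordered groups.
\end{remark}

\end{document}
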